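\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Int}{Int}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\numberwithin{equation}{section}

\begin{document}

\title[Strong category and critical points]{Strong category, critical points, and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Dranishnikov's upper bound on the LS-category also bounds two larger invariants. The strong category of a connected CW complex $X$ of dimension at least $4$ satisfies
$$\Cat X\le\frac{\cat(u_X)+\dim X}{2},$$
where $u_X$ classifies the universal cover. The least number of critical points of a smooth function on a closed connected manifold $M$ of dimension other than $4$ and $5$ satisfies
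$$\Crit M-1\le\frac{\cat(u_M)+\dim M}{2}.$$
Both bounds are optimal. The first is false in dimension $3$, and the second is false in dimensions $4$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ has {\em LS-category} $\cat X\le m$ if it is a union of $m+1$ open sets with null-homotopic inclusions. It has {\em strong category} $\Cat X\le m$ if it is homotopy equivalent to a CW complex which is a union of $m+1$ contractible subcomplexes. For a closed smooth manifold $M$, let $\Crit M$ be the least number of critical points, possibly degenerate, of a smooth function on $M$. One has
$$\cat X\le\Cat X,\qquad \cat M\le\Crit M-1,$$
and both inequalities can be strict \cite{CLOT}. The second is the theorem of Lusternik and Schnirelmann, for the sake of which the category was introduced.

A simply connected complex has category at most half of its dimension. Versions of this estimate involving the fundamental group were found in \cite{Dr1}, \cite{OS}. They were superseded by Dranishnikov's theorem \cite{Dr2}:
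\begin{equation}\label{dr}
\cat X\le\frac{d+n}{2}.
\end{equation}
Here $n=\dim X$, and $d=\cat(u_X)$ is the category of the classifying map $u_X:X\to B\pi_1(X)$.

The right-hand side of (\ref{dr}) cannot be lowered. By cup-length, its integer part is attained by $T^d\times\C P^j$ and by $T^d\times\C P^j\times S^3$. If $n=d+1$ it is always attained, because $\cat X\ge d$. It is therefore natural to ask whether the left-hand side can be raised. In particular, is there a function on $M$ with as few critical points as (\ref{dr}) suggests?

Takens \cite{Ta} proved that $\Crit M\le n+1$ in general, and that $\Crit M\le n/2+1$ if $M$ is simply connected and $n\ge6$. This answers the question for $d=n$, and for $d=0$, $n\ge 6$. Singhof \cite{Si} showed that $M$ is covered by $\cat M+1$ balls if $n\ge4$ and $2\cat M\ge n+2$. To produce a function, however, one needs balls that fit together without overlaps; see Sadykov and Trunov \cite{ST}. For the strong category, the general inequality $\Cat X\le\cat X+1$ gives (\ref{dr}) with a loss of one. Ganea \cite{Ga} and Clapp and Puppe \cite{CP} proved $\Cat X=\cat X$ when the dimension is small relative to the category and the connectivity.

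We prove (Theorem~\ref{main}) that
\begin{align}
\Cat X&\le\frac{d+n}{2} &&\text{if } n\ge3 \text{ and } (n,d)\ne(3,2),\label{A}\\
\Crit M-1&\le\frac{d+n}{2} &&\text{if } n\ne4 \text{ and } (n,d)\ne(5,2).\label{B}
\end{align}
No assumption is made on the fundamental group. We also give a counterexample to (\ref{A}) with $(n,d)=(3,2)$, and counterexamples to (\ref{B}) with $(n,d)=(5,2)$ and with $n=4$ (Theorem~\ref{ex}). Thus (\ref{B}) holds for all closed $n$-manifolds if and only if $n\ne4,5$. We leave (\ref{B}) undecided for $4$-manifolds with $d\le2$.

The method gives a converse to the Lusternik--Schnirelmann theorem as well (Theorem~\ref{conv}):
$$\Crit M=\cat M+1\qquad\text{if}\quad 2\cat M\ge n+3.$$
So in this range $\Crit M$ depends only on the homotopy type of $M$; compare \cite{KR}, where this is noted for $\cat M=n$. Our $4$-dimensional example shows that $n+3$ cannot be replaced by Singhof's $n+2$.

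\section{Preliminaries}

Throughout, $X$ is a connected CW complex and $M$ is a closed connected smooth manifold. We give $M$ the PL structure of a smooth triangulation, and use general position, collapses, regular neighborhoods and handles as in \cite{RS}. The cone over $Z$ is denoted by $CZ$.

The number $\cat(u_X)$ is the least $d$ for which $X$ has an open cover $U_0,\dots,U_d$ with $u_X|_{U_j}$ null-homotopic for all $j$. It is also the least $d$ such that $u_X$ deforms into the $d$-skeleton, and it is at most $\cd(\pi_1(X))$; see \cite{Dr2}. In particular, $\cat(u_X)=0$ if and only if $\pi_1(X)$ is trivial, and $\cat(u_X)\le1$ if and only if $\pi_1(X)$ is free.

\begin{prop}[Ganea \cite{Ga}]\label{cone}
For a map $g:Z\to Y$ of nonempty CW complexes, $\Cat(Y\cup_g CZ)\le\Cat Y+1$.
\end{prop}
\begin{proof}
We may assume that $g$ is simplicial and that $Y$ is covered by $\Cat Y+1$ contractible subcomplexes $Y_i$. The mapping cone is covered by the mapping cylinders of $g^{-1}(Y_i)\to Y_i$ and one cone.
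\end{proof}

Takens showed how to merge the critical points of a Morse function that lie on one connected level. This has the following consequences.

\begin{thm}[Takens {\cite[\S\S2, 3]{Ta}}]\label{takens}
One always has $\Crit M\le\dim M+1$. If $M$ is a connected sum of $S^2$-bundles over $S^1$, then $\Crit M\le3$.
\end{thm}

\begin{thm}[Stallings \cite{St}]\label{stallings}
An open contractible smooth $n$-manifold, $n\ge5$, which is simply connected at infinity is diffeomorphic to $\R^n$.
\end{thm}

The next statement is needed only for the counterexamples.

\begin{prop}\label{groups}
Let $a<b$ be regular values of a smooth function $f:M\to\R$, let $p$ be the only critical point in $f^{-1}[a,b]$, and let $c=f(p)$. Then $\{f\le b\}$ deforms in itself into $\{f<c\}\cup\{p\}$. For $\Lambda=\F_2[\pi_1(M)]$, the modules $H_j(\{f\le b\},\{f\le a\};\Lambda)$ are free.
\end{prop}
\begin{proof}
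By the second deformation lemma \cite[Ch.~I, \S3]{Ch}, $\{f\le b\}$ deformation retracts to $\{f\le c\}$, and $\{f\le c\}\setminus p$ deformation retracts to $\{f\le a\}$. The descending gradient flow takes $\{f\le c\}$ into $\{f<c\}\cup\{p\}$. By excision, the homology in question is that of a pair contained in a ball around $p$. The coefficients are constant on this ball, so the homology is the tensor product of an $\F_2$-vector space with $\Lambda$.
\end{proof}

\section{Colorings of polyhedra}

A {\em coloring} of a simplicial complex is any function $c$ from its vertices to $\{0,\dots,m\}$. Let $K_i$ be the full subcomplex on the vertices of color $i$, and $K_{ij}$ the full subcomplex on the vertices of colors $i$ and $j$. Let $\lambda_i$ be the sum of the barycentric coordinates of the vertices of color $i$. We put
$$O_i=\{\lambda_i>0\},\qquad Q_i=\{\lambda_i=\max_j\lambda_j\}.$$
Every point can be written as $x=\sum_i\lambda_i(x)x_i$, where $x_i\in K_i$ is defined and continuous for $x\in O_i$. Changing the coefficients linearly, we see that $K_i$ is a deformation retract of both $Q_i$ and $O_i$.

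It is classical to color barycenters according to the dimension of their simplices; see \cite{RT}, \cite{Sa} for recent applications. We take into account a second number, which comes from the classifying map.

\begin{prop}\label{color}
Let $X$ be an $n$-dimensional simplicial complex with $r$-connected universal cover, $r\ge1$. Let $d=\cat(u_X)$ and $m=\lfloor (rd+n)/(r+1)\rfloor$. Then a subdivision of $X$ has a coloring by $0,\dots,m$ such that
\begin{enumerate}
\item every simplex has at most $r+1$ vertices of each color;
\item every $K_i$ is contractible in $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U_0,\dots,U_d$ be an open cover with $u_X|_{U_j}$ null-homotopic. Subdivide $X$ so that the closed star of each vertex lies in some $U_j$, and label the vertex by one such $j$. For a simplex $\tau$, let $a(\tau)+1$ be the number of distinct labels of its vertices, and let $b(\tau)=\dim\tau-a(\tau)$. Neither $a$ nor $b$ decreases when $\tau$ is enlarged. In the barycentric subdivision, we give the barycenter $\hat\tau$ the color
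\begin{equation}\label{c}
c(\tau)=a(\tau)+\Big\lfloor\frac{b(\tau)}{r+1}\Big\rfloor=\Big\lfloor\frac{ra(\tau)+\dim\tau}{r+1}\Big\rfloor\le m.
\end{equation}
Along a chain $\tau_0<\dots<\tau_s$ of one color, both $a$ and $\lfloor b/(r+1)\rfloor$ are constant. Hence $b$ increases strictly and $s\le r$. This proves (1).

The simplices of such a chain have the same set of labels. So this set is constant on each component $K$ of $K_i$, and $K\subset U_j$ for any $j$ in it. Therefore $K$ lifts to the universal cover. The lift is null-homotopic because $\dim K\le r$. Since $X$ is connected, (2) follows.
\end{proof}

The sets $O_i$ cover $X$, so the case $r=1$ already gives (\ref{dr}). Our task is to replace the $K_i$ by sets that are contractible in themselves. We first do this up to homotopy.

\begin{lemma}\label{strong}
In Proposition~\ref{color}, suppose that $m\ge2$ and $m>\min\{d,r+1\}$. Then $\Cat X\le m$.
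\end{lemma}
\begin{proof}
The function (\ref{c}) is monotone, so the simplices $\tau$ with $c(\tau)<m$ form a subcomplex $X'$. Suppose that $\dim\tau\le r+1$. If $a(\tau)=0$, then $c(\tau)\le1$. Otherwise $c(\tau)=a(\tau)\le\min\{d,r+1\}$. Thus $X'$ contains the $(r+1)$-skeleton. Consequently, a map of an $r$-dimensional complex to $X'$ which is null-homotopic in $X$ is null-homotopic in $X'$.

Let $Y$ be obtained from $X'$ by attaching a cone over each nonempty $K_i$ with $i<m$. It is covered by the contractible subpolyhedra $(Q_i\cap X')\cup CK_i$, so $\Cat Y\le m-1$. The attaching maps are null-homotopic, so $Y\simeq X'\vee S$ for a wedge of suspensions $S$.

We claim that $X\simeq X'\cup CZ$ for some map $Z\to X'$. If $K_m$ is empty, take $Z$ to be a point. Otherwise let
$$R=\{\lambda_m\le\tfrac12\},\qquad N=\{\lambda_m\ge\tfrac12\},\qquad F=R\cap N.$$
Then $R$ deformation retracts to $X'$, and $N$ to $K_m$. The space $N$ is obtained from $F$ by attaching the cells $N\cap\tau$ with $c(\tau)=m$; such a cell is a star-shaped neighborhood of $\hat\tau$ in $\tau$. These cells have dimension at least $r+2$. Hence the inclusion $K_m\to N$ is homotopic to a map $s:K_m\to F$.

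The map $s$ is null-homotopic in $X$, and hence in $R$. So the inclusion $F\to R$ extends over $Z=F\cup_sCK_m$. The space $N\cup_FZ$ is contractible, being the mapping cone of a homotopy equivalence. Therefore
$$X=R\cup_FN=R\cup_Z(N\cup_FZ)\simeq R\cup CZ,$$
as claimed. Now $X\simeq(X'\vee S)\cup C(Z\vee S)$, and Proposition~\ref{cone} applies.
\end{proof}

\subsection{From colorings to functions}
The idea of shrinking a critical set to a point is due to Takens \cite{Ta}. We need it in the following form.

\begin{prop}\label{smooth}
Let a smooth triangulation of an $n$-manifold $M$ be colored by $0,\dots,m$. Suppose that each $K_i$ is nonempty and has arbitrarily small open neighborhoods diffeomorphic to $\R^n$. Then $\Crit M\le m+1$.
\end{prop}
\begin{proof}
Let $K=\bigcup K_i$ and $f=\sum i\lambda_i$. The function $f$ is Lipschitz and is smooth on each simplex. In barycentric coordinates, consider the vector field $\xi$ given by $\dot x_v=x_v(c(v)-f(x))$. It is tangent to all simplices, so it is a continuous vector field on $M$. The derivative
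$$\xi f=\sum_i\lambda_i\,(i-f)^2$$
is continuous, and it is positive outside $K$.

For $x\notin K$ we construct a smooth function $h_x$, constant near each $K_i$, with $\xi h_x\ge0$ everywhere and $\xi h_x(x)>0$. Add to $f$ a small bump function supported outside $K$, so that the sum $f_1$ has $\xi f_1>0$ outside $K$ and $a=f_1(x)\notin\Z$. Choose $\eta>0$ with $[a-2\eta,a+2\eta]\cap\Z=\emptyset$. Then $\xi f_1$ has a positive lower bound on the compact set $\{|f_1-a|\le2\eta\}$. Since $f_1$ is Lipschitz and both $\xi$ and $\xi f_1$ are continuous, mollification in charts approximates $f_1$ and $\xi f_1$ uniformly. So there is a smooth $f_2$ with $|f_2-f_1|<\eta$ and with $\xi f_2>0$ on that compact set. Put $h_x=\chi\circ f_2$, where $\chi$ is smooth and $\chi'$ is positive on $(a-\eta,a+\eta)$ and zero elsewhere.

Each $K_i$ is an intersection of smooth closed discs $D_1\supset D_2\supset\cdots$ with $D_{s+1}\subset\Int D_s$, and the discs for different $i$ can be taken disjoint. By the disc theorem, $D_s\setminus\Int D_{s+1}$ is diffeomorphic to $S^{n-1}\times[0,1]$. Hence there is a diffeomorphism $q:M\setminus K\to M\setminus\{p_0,\dots,p_m\}$ taking deleted neighborhoods of $K_i$ to deleted neighborhoods of $p_i$. Each $h_x\circ q^{-1}$ extends smoothly to $M$.

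Choose countably many points $x_j$ so that the sets $\{\xi h_{x_j}>0\}$ cover $M\setminus K$. If $\epsilon_j>0$ decrease fast enough, the series $\sum\epsilon_j\,h_{x_j}\circ q^{-1}$ converges in $C^\infty(M)$. Its derivative along $q_*\xi$ is positive, so it has no critical points other than the $p_i$.
\end{proof}

When the $Q_i$ are balls and the $C_i$ are empty, the next lemma is a PL version of results of \cite{Ta} and \cite{ST}.

\begin{lemma}\label{fill}
Let $n=\dim M\ge5$. Suppose that $M$ is a union of compact PL $n$-submanifolds $Q_0,\dots,Q_m$ with disjoint interiors, each of which collapses to a polyhedron of dimension at most $n-3$. Let $C_0,\dots,C_m$ be disjoint, possibly empty, compact subpolyhedra of $\bigcup\partial Q_j$ such that
$$\dim C_i\le n-3,\qquad\dim(C_i\cap Q_i)\le n-4,$$
and $A_i=Q_i\cup C_i$ is contractible. Then $\Crit M\le m+1$.
\end{lemma}
\begin{proof}
Triangulate $Q_i$ so that its collapse is simplicial and $C_i\cap Q_i$ is a subcomplex. Perform the elementary collapses in order of decreasing dimension, and stop when the dimension has dropped to $n-3$. The $(n-4)$-skeleton is untouched, so this is a collapse of $A_i$ to a polyhedron of codimension at least $3$. By general position, a regular neighborhood of $A_i$, which is contractible, has simply connected boundary.

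Now subdivide $M$ so that all $Q_i$ and $C_i$ are subcomplexes. We color the barycentric subdivision. If $\tau\subset C_i$, then $\hat\tau$ gets color $i$. Any other $\hat\tau$ gets some color $j$ with $\tau\subset Q_j$. We claim that $A_i$ collapses to the full subcomplex $K_i$ of color $i$.

A simplex $\tau\subset A_i$ whose barycenter has another color lies in $\partial Q_i$ and does not lie in $C_i$. Delete these barycenters from $A_i$, with their open stars, in order of increasing $\dim\tau$. When $\hat\tau$ is about to be deleted, all barycenters of simplices of $A_i$ properly containing $\tau$ are still present. These simplices lie in $Q_i$, so their barycenters span a subdivided copy of the link of $\tau$ in $Q_i$, which is a ball. The link of $\hat\tau$ is the join of this ball with another complex, and hence is collapsible. So the star of $\hat\tau$ collapses to its link. This proves the claim.

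It follows that all regular neighborhoods of $K_i$ are contractible with simply connected boundary. By Theorem~\ref{stallings} their interiors are diffeomorphic to $\R^n$, and Proposition~\ref{smooth} applies.
\end{proof}

\subsection{Coning off the colors}
We return to the sets $Q_i$ defined by a coloring. The idea is to place a cone over $K_i$ in the walls that separate the other colors from one another, where it does not change their topology.

\begin{lemma}\label{key}
Let a smooth triangulation of an $n$-manifold $M$ be colored by $0,\dots,m$, with every color used, and let $k\ge1$. Suppose that each $K_i$ is contractible in $M$, and that
$$\dim K_i\le k,\qquad\dim K_{ij}\le n-k-2$$
for all $i,j$. If $n\ge2k+4$, or if $n=2k+3$ and $m\ge4$, then $\Crit M\le m+1$.
\end{lemma}
\begin{proof}
The set $Q_i$ is a regular neighborhood of $K_i$. For a nonempty set of colors $\sigma$, the intersection $Q_\sigma=\bigcap_{j\in\sigma}Q_j$ is the preimage of a dual cell under the simplicial map $(\lambda_0,\dots,\lambda_m):M\to\Delta^m$. By \cite[\S5]{Co}, it is empty or a PL manifold of dimension $n+1-|\sigma|$ with boundary $\bigcup_{\rho\supsetneq\sigma}Q_\rho$.

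{\em Step 1. A double cover of the cones.} Let $Y^i=CK_i$, let $Y=\coprod Y^i$, and let $g:Y\to M$ extend the inclusions of the bases. Since $\dim Y^i+\dim K_{ij}<n$, after a small perturbation $g(Y^i)$ misses $K_{ij}$ for every $j$. The restriction of $g$ to the base of $Y^i$ is still homotopic in $O_i$ to the inclusion. By compactness, for all small $\epsilon>0$, at each point of $Y^i$ at least two of the functions $\lambda_j\circ g$, $j\ne i$, exceed $2\epsilon$.

Take a fine triangulation of $Y^i$ with the base as a subcomplex. For $j\ne i$, choose a function $\nu_j$ on $Y^i$ which is $\epsilon$-close to $\lambda_j\circ g$, is linear on simplices, and has generic values at the vertices. Let $Y^i_j$ be the set where $\nu_j$ is greater than or equal to the second largest of the numbers $\nu_l$, $l\ne i$, counted with multiplicity. Let $Y^i_i$ be the base of the cone. Put
$$Y_j=\coprod_iY^i_j,\qquad Y_\sigma=\bigcap_{j\in\sigma}Y_j.$$
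Then $g(Y_j)\subset O_j$, and each point of $Y^i$ lies in $Y_j$ for at least two colors $j\ne i$. If it lies in $s$ of these sets, then $s-1$ of the functions $\nu_j$ agree at it. By genericity, this happens in codimension at least $s-2$ in each simplex. The cone has dimension at most $k+1$ and its base at most $k$, so
\begin{equation}\label{dim}
\dim Y_\sigma\le k+3-|\sigma|\qquad\text{if } |\sigma|\ge2 \text{ and } Y_\sigma\neq\emptyset.
\end{equation}

{\em Step 2. Moving the cones into the walls.} Choose continuous $\phi_j:Y\to[0,1]$ equal to $1$ on $Y_j$ and to $0$ outside $g^{-1}(O_j)$. In the expression $g(y)=\sum\lambda_j(g(y))x_j$, deform the coefficients linearly to $\phi_j(y)/\sum_l\phi_l(y)$. This homotopy keeps the image of $Y_j$ in $O_j$, and at its end $g(Y_j)\subset Q_j$.

{\em Step 3. General position.} We proceed by decreasing induction on $|\sigma|\ge2$. Deform $g:Y_\sigma\to Q_\sigma$, relative to $\bigcup_{\rho\supsetneq\sigma}Y_\rho$, to a PL map in general position which sends the rest of $Y_\sigma$ into $\Int Q_\sigma$. After doing this for all $\sigma$ of a given size, extend the homotopy successively over the sets $Y_\rho$ with smaller $|\rho|$, with values in $Q_\rho$. In the end $g^{-1}(Q_j)=Y_j$ for all $j$.

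The manifolds $\Int Q_\sigma$ are disjoint. By (\ref{dim}), we have $2\dim Y_\sigma<\dim Q_\sigma$ whenever $n>2k+5-|\sigma|$. So if $n\ge2k+4$, then $g$ is an embedding. Put $C_i=g(Y^i)$. Each point of $C_i$ lies in at least two of the $Q_j$, and hence in $\bigcup\partial Q_j$. The intersection $C_i\cap Q_i$ is the base of the cone, and its inclusion in $Q_i$ is a homotopy equivalence. Thus $Q_i\cup C_i\simeq C_i$ is contractible. Since $k\le n-4$, Lemma~\ref{fill} completes the proof in this case.

{\em Step 4. The case $n=2k+3$, $m\ge4$.} We make one addition to Step 1. For distinct colors $h,j,l$ and each component $Z$ of $Q_{\{j,l\}}$, attach an arc to the vertex of $Y^h$, and let $g$ map it to a path ending in $\Int Z$. If the perturbation and $\epsilon$ are small, the free end of this arc lies in $Y_j$ and $Y_l$ only. During Steps 2 and 3 its image stays in $O_j\cap O_l$. Both $O_j\cap O_l$ and $Q_{\{j,l\}}$ deformation retract to $\{\lambda_j=\lambda_l=\frac12\}$. So in the end the free end is mapped to a point $w(h,Z)\in\Int Z$.

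After Step 3, the map $g$ is an embedding except for finitely many transverse double points of $(k+1)$-dimensional sheets. Each of them lies in the interior of a component $Z$ of some $Q_{\{j,l\}}$. Suppose that the two sheets belong to $C_i$ and $C_{i'}$, and choose a color $h\notin\{i,i',j,l\}$. Take local coordinates $(x,y,t)\in\R^{k+1}\times\R^{k+1}\times\R$ in which $Q_j=\{t\ge0\}$, $Q_l=\{t\le0\}$, and the sheets are the $x$-plane and the $y$-plane.

Transfer the cube $E=[-1,1]^n$ from $Q_j\cup Q_l$ to $Q_h$. The manifolds $Q_j$ and $Q_l$ each lose a half-ball, which changes neither their PL type nor the homotopy equivalences of Step 3. Let $D=[-1,1]^{k+1}$. In the first sheet, replace $D\times0\times0$ by the rest of the boundary of $D\times0\times[0,1]$. In the second, replace $0\times D\times0$ by the rest of the boundary of $0\times D\times[-1,0]$. The new parts lie in $\partial E$, and the sheets are now disjoint.

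Do this at every double point. Finally, for each cube $E$, add to the corresponding $C_h$ an arc in $\Int Z$ from $w(h,Z)$ to $\partial E$. We have $\dim Z=2k+2\ge4$, and the $C_i$ meet $Z$ in codimension at least $2$. So the arcs can be chosen to miss each other and the $C_i$ except at their initial points, and to miss the cubes except at their terminal points. Now all $Q_i\cup C_i$ are contractible, and Lemma~\ref{fill} applies.
\end{proof}

The coloring in the next proof is a variant of the dual skeleton argument for coverings by balls \cite{Si}, \cite{Mo}.

\begin{lemma}\label{large}
If $m\ge\cat M$ and $2m\ge\dim M+3$, then $\Crit M\le m+1$.
\end{lemma}
\begin{proof}
Let $n=\dim M$. By Theorem~\ref{takens} we may assume that $k=n-m\ge1$. Then $n\ge2k+3$ and $m\ge4$. Let $U_0,\dots,U_m$ be an open cover by sets contractible in $M$. Take a triangulation in which each simplex lies in some $U_i$. If $\dim\tau\le m$, give $\hat\tau$ the color $\dim\tau$. Otherwise give it a color $i$ with $\tau\subset U_i$.

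A chain contains at most $k$ simplices of dimension greater than $m$. Hence $\dim K_i\le k$ and $\dim K_{ij}\le k+1\le n-k-2$. Apart from isolated vertices, $K_i$ lies in $U_i$, so it is contractible in $M$. Apply Lemma~\ref{key}.
\end{proof}

In dimension five, two more cases can be settled by handle theory. The simply connected case borrows a device from the proof of the cork theorem \cite{CFHS}, \cite{Ma}.

\begin{lemma}\label{five}
Let $\dim M=5$. If $\pi_1(M)$ is free, then $\Crit M\le4$. If it is trivial, then $\Crit M\le3$.
\end{lemma}
\begin{proof}
Take a PL handle decomposition with one $0$-handle and one $5$-handle. By Nielsen's theorem on epimorphisms of free groups, after handle slides some of the $1$-handles represent a basis of $\pi_1(M)$ and the others are trivial in $\pi_1(M)$. Trade the latter for $3$-handles. Do the same in the dual decomposition.

Now the $2$-handles are attached along null-homotopic circles in a $4$-manifold, so they can be isotoped off the $1$-handles, and the same holds dually. Thus $M=H\cup H'$, where each of $H$ and $H'$ is a ball with pairwise disjoint $1$- and $2$-handles attached. If $\pi_1(M)\neq 1$, join the handles of $H$ into one ball by a tree of thin tubes, cut out of the $0$-handle along arcs in its boundary. Do the same in $H'$. This divides $M$ into four balls, and Lemma~\ref{fill} applies with empty $C_i$.

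Suppose now that $\pi_1(M)=1$, so that $H$ and $H'$ have no $1$-handles. Write $M=H\cup(V\times[-1,1])\cup H'$, where $V$ is a simply connected $4$-manifold. The belt tubes of the $2$-handles of $H$ and $H'$ give two families of copies of $S^2\times D^2$ in $V$. We may assume that the families meet in plumbing squares $D^2\times D^2$. Let $N_0$ be their union. If it is empty, $M$ is a union of two balls and we are done. Otherwise, for $N\supset N_0$ let $W(N)$ be the union of $N\times[-1,1]$ with the $2$-handles of $H$ and $H'$. The manifold $W(N_0)$ collapses to a union of $5$-balls meeting along the plumbing squares in $V\times0$, and hence to a graph.

Take a handle decomposition of $V$ relative to $N_0$ without $0$-handles. Let $N_1$ be the union of $N_0$ with the $1$-handles. Then $W(N_1)$ is a connected $1$-handlebody, and $\pi_1(N_1)=\pi_1(W(N_1))$. As $N_1$ has a $2$-dimensional spine, $\partial N_1$ is connected and $\pi_1(\partial N_1)\to\pi_1(N_1)$ is onto. The attaching circles of the $2$-handles of $V$ normally generate $\pi_1(N_1)$. So we can introduce cancelling pairs of $2$- and $3$-handles in $V$, and slide the new $2$-handles over the old ones until they represent a free basis of $\pi_1(N_1)$.

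Let $N$ be the union of $N_1$ with the new $2$-handles. Then $W(N)$ is contractible and has handles of index at most $2$. The rest of $M$ consists of two balls: the $0$-handle of $H$ together with $\overline{V\setminus N}\times[-1,0]$, and the $0$-handle of $H'$ together with $\overline{V\setminus N}\times[0,1]$. Apply Lemma~\ref{fill}.
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
{\rm(a)} Let $X$ be a connected CW complex of dimension $n\ge3$. Unless $n=3$ and $\cat(u_X)=2$,
$$\Cat X\le\frac{\cat(u_X)+n}{2}.$$

{\rm(b)} Let $M$ be a closed connected smooth manifold of dimension $n\ne4$. Unless $n=5$ and $\cat(u_M)=2$,
$$\Crit M\le\frac{\cat(u_M)+n}{2}+1.$$
\end{thm}
\begin{proof}
Let $d$ be the category of the classifying map, and let $m=\lfloor(d+n)/2\rfloor$.

(a) We may replace $X$ by a homotopy equivalent simplicial complex of the same dimension. If $m\ge3$, or if $m=2$ and $d\le1$, apply Lemma~\ref{strong} with $r=1$. The only case left is $(n,d)=(3,0)$. A simply connected $3$-complex has the homotopy type of a suspension, so $\Cat X\le1$.

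(b) Let $n\ge6$. Take the coloring of Proposition~\ref{color} with $r=1$ and discard the unused colors. Then $\dim K_i\le1$ and $\dim K_{ij}\le3\le n-3$. So Lemma~\ref{key} applies with $k=1$.

Let $n=5$. If $d\le1$, use Lemma~\ref{five}. If $d\ge3$, then $m\ge4$, and $m\ge\cat M$ by (\ref{dr}). So Lemma~\ref{large} applies.

Let $n\le3$. By Theorem~\ref{takens} we may assume that $d<n$. For $n\le2$ this leaves only $S^2$. For $n=3$, inequality (\ref{dr}) gives $\cat M\le2$, and then $\pi_1(M)$ is free \cite{GG}. By the prime decomposition and Perelman's theorem, either $M=S^3$, or $d=1$ and $M$ is a connected sum of $S^2$-bundles over $S^1$. In the first case $\Crit M=2$, and in the second $\Crit M\le3$ by Theorem~\ref{takens}.
\end{proof}

Since $\cat(u_X)\le\cd(\pi_1(X))$, we obtain the following.

\begin{cor}
If $\dim X\ge4$ and $\dim M\ge6$, then
$$\Cat X\le\frac{\cd(\pi_1(X))+\dim X}{2},\qquad
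\Crit M\le\frac{\cd(\pi_1(M))+\dim M}{2}+1.$$
\end{cor}

\begin{thm}\label{conv}
If $2\cat M\ge\dim M+3$, then $\Crit M=\cat M+1$.
\end{thm}
\begin{proof}
Combine Lemma~\ref{large} with the Lusternik--Schnirelmann theorem.
\end{proof}

\subsection{The exceptional dimensions}

\begin{thm}\label{ex}
Each of the following exists with fundamental group $\Z^3$:
\begin{enumerate}
\item a finite $3$-complex $X$ with $\cat(u_X)=2$ and $\Cat X=3$;
\item a closed smooth $5$-manifold $M$ with $\cat(u_M)=2$ and $\Crit M\ge5$;
\item a closed smooth $4$-manifold $M$ with $\cat(u_M)\le3$ and $\Crit M=5$.
\end{enumerate}
\end{thm}

The inequalities of Theorem~\ref{main} would give $\Cat X\le2$ and $\Crit M\le4$. Both manifolds have category $3$, by (\ref{dr}) and because closed manifolds of dimension at least $3$ and category at most $2$ have free fundamental group \cite{DKR}. So (3) also shows that the constant $3$ in Theorem~\ref{conv} cannot be lowered.

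Let $\pi=\Z^3$, with basis $x,y,z$ written multiplicatively, and let $\Lambda=\F_2[\pi]$. This is a Noetherian unique factorization domain of global dimension $3$, and the trivial module $\F_2$ has projective dimension $3$. Let $I\subset\Lambda$ be the augmentation ideal. In this subsection homology has coefficients in $\Lambda$. That is, it is the mod $2$ homology of the preimage in the universal cover of the ambient space.

\begin{lemma}\label{alg}
Let $Y_0\subset Y_1\subset Y_2$, with $Y_0$ contractible, $H_0(Y_2)=\F_2$ and $H_1(Y_2)=0$. Suppose that all modules $H_j(Y_1,Y_0)$ and $H_j(Y_2,Y_1)$ are free. Then the cokernel $P$ of $H_2(Y_1)\to H_2(Y_2)$ is projective and nonzero.
\end{lemma}
\begin{proof}
Let $G$ be the image of $\Lambda=H_0(Y_0)\to H_0(Y_1)$. Then $H_0(Y_1)\cong G\oplus H_0(Y_1,Y_0)$. The sequences of the two pairs give exact sequences
\begin{gather*}
0\to P\to H_2(Y_2,Y_1)\to H_1(Y_1,Y_0)\to\Lambda\to G\to0,\\
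0\to H_1(Y_2,Y_1)\to H_0(Y_1)\to\F_2\to0.
\end{gather*}
By the first, $P$ is a third syzygy, so it is projective. If $P=0$, then $G$ and $H_0(Y_1)$ have projective dimension at most $2$. By the second sequence so does $\F_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}]
(1) Let $T$ be the $2$-skeleton of the standard cell structure on $T^3$. The $\Z\pi$-module $\pi_2(T\vee S^2)$ is free on the attaching class $v$ of the top cell of $T^3$ and the class $s$ of $S^2$. Put
$$a=y-1,\qquad b=1-x+x^2,\qquad X=(T\vee S^2)\cup_{av+bs}e^3.$$
As a cellular cycle, $v$ has coefficient $x-1$ at one of the $2$-cells. Alter the identity map of $T$ on that cell by $xv\in\pi_2(T)$. The resulting map sends $v$ to $v+(x-1)xv=bv$. Extend it over $S^2$ by $s\mapsto-av$. Then $av+bs\mapsto0$, so we get a map $X\to T$ inducing an isomorphism on $\pi_1$. Hence $\cat(u_X)\le2$, with equality because $\pi$ is not free.

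We have $H_2(X)=\Lambda^2/\Lambda\cdot(a,b)$. Since $a$ and $b$ have no common factor in $\Lambda$, this module is torsion-free of rank one. Since they generate a proper ideal, it is not projective. Therefore it has no nonzero projective quotient.

Suppose that $X\simeq A_0\cup A_1\cup A_2$ with contractible subcomplexes $A_i$. The coefficients are constant on each $A_i$. So by excision the spaces $Y_i=A_0\cup\dots\cup A_i$ satisfy the hypotheses of Lemma~\ref{alg}, a contradiction. Thus $\Cat X=3$.

\smallskip
(2) The manifold $((T^3\setminus\Int D^3)\times D^3)\,\natural\,(S^2\times D^4)$ is parallelizable and has spine $T\vee S^2$. By general position, $av+bs$ is represented by an embedded sphere in its boundary. The normal bundle of this sphere in the boundary is stably trivial of rank $3$, hence trivial. Attaching a $3$-handle, we obtain a $6$-manifold $N\simeq X$. Let $M=\partial N$. Since $N$ is built from $M$ by handles of index at least $3$, we have $\pi_1(M)=\pi$ and $\cat(u_M)=2$.

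In the exact sequence
$$H_3(N,M)\to H_2(M)\to H_2(X)\to0$$
the first term is, by duality, $H^3(X;\Lambda)$ up to the involution of $\Lambda$. The latter is a quotient of $\Lambda/(b)$, so it is torsion. Every projective quotient of $H_2(M)$ is therefore a quotient of $H_2(X)$, and hence is zero.

Suppose that $f:M\to\R$ has at most four critical points. We may assume that their values are distinct. Choose regular sublevel sets $M_0\subset M_1\subset M_2$ such that the only critical point in $M_0$ is the minimum, the only one outside $M_2$ is the maximum, and each $M_i\setminus M_{i-1}$ contains at most one. The gradient flow deforms $M_0$ into a ball contained in $M_0$, so $M_0$ is contractible. Likewise $\overline{M\setminus M_2}$ is contractible, so by duality $H_j(M,M_2)=0$ for $j\le3$. By Proposition~\ref{groups} and Lemma~\ref{alg},
\begin{equation}\label{proj}
H_2(M)/\operatorname{im}H_2(M_1)\ \text{ is projective and nonzero.}
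\end{equation}
This is a contradiction. Note that the derivation of (\ref{proj}) is valid in dimension $4$ as well.

\smallskip
(3) Write $S^2=\C\cup\infty$ and let
$$M=\big((T^3\setminus\Int D^3)\times S^1\big)\cup(S^2\times D^2),$$
glued by $(w,\zeta)\mapsto(\zeta w,\zeta)$. Then $\pi_1(M)=\pi$, so $\cat(u_M)\le3$. Manifolds of this kind and their intersection forms are studied in \cite{KLPT}. We compute what we need.

By excision, $H_3(M,S^2\times D^2)=0$ and $H_2(M,S^2\times D^2)\cong H_1(T^3,D^3)=I$. For $w\in\C$, the circle $w\times S^1$ bounds the disc $D_w=\{(\zeta w,\zeta):|\zeta|\le1\}$. Let $S=S^2\times0$. Given $p\in I$ and $q\in\Lambda$, take a $1$-chain $\gamma$ in the universal cover of $T^3\setminus\Int D^3$ with $\partial\gamma=pw$. The class of the cycle $\gamma\times S^1+pD_w+qS$ does not depend on $\gamma$ or $w$. This identifies $H_2(M)$ with $I\oplus\Lambda$.

To compute the equivariant intersection form $\langle e,e'\rangle=\sum_{g\in\pi}(e\cdot ge')g$, use $w=0$ for one cycle and $w=1$ for the other, and take $1$-chains with disjoint projections. Since $D_0\cdot D_1=D_w\cdot S=1$ and $S\cdot S=0$, for $e=(p,q)$ we get
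\begin{equation}\label{form}
\langle e,e\rangle=p\bar p+p\bar q+q\bar p\in I,
\end{equation}
where the bar is induced by $g\mapsto g^{-1}$.

Suppose that $f:M\to\R$ has at most four critical points. Choose $M_i$ as in (2), and let $A$ be the image of $H_2(M_1)$ in $H_2(M)$. Since $I$ is not projective, (\ref{proj}) shows that $A\ne0$. So $M_1\setminus M_0$ contains a critical point $o$, with value $c$, say.

We claim that $A$ is generated by classes $e$ with $\langle e,e\rangle\in\F_2$. Take a closed ball $B\subset M_1$ around $o$ containing no other critical point. The gradient is bounded away from zero near $\partial B$. So there are $\delta>0$ and a smaller open ball $B'$ around $o$ such that $|f-c|<\delta$ on $B'$, and descending trajectories from $B'$ stay in $B$ as long as $f\ge c-\delta$. We may take $M_0=\{f\le c-\delta\}$.

The set $U=\{f<c\}$ is contractible, and $H_2(U\cup B')\to H_2(M_1)$ is onto by Proposition~\ref{groups}. By the Mayer--Vietoris sequence, $H_2(U\cup B')\cong H_1(U\cap B')$. Thus $A$ is generated by singular spheres made of a loop in $U\cap B'$, a disc in $B'$, and a disc in $U$. For the last disc we take the annulus swept out by the loop as it flows down to $\partial M_0$, followed by a disc $D_-$ whose interior lies in $\Int M_0$. Let $D_+$ be the rest of the sphere.

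Then $D_+\subset B$, $D_-\subset M_0$, and these two singular discs meet only in their common boundary loop. Since $B$ and $M_0$ are simply connected, a lift of $D_+\cup D_-$ to the universal cover is disjoint from all its nontrivial translates. This proves the claim.

By (\ref{form}), these generators satisfy $\langle e,e\rangle=0$. The module $H_2(M)$ is torsion-free of rank two, so by (\ref{proj}) the module $A$ has rank one. It follows that $\langle e,e\rangle=0$ for all $e\in A$.

On the other hand, $H_2(M)/A$ is projective of rank one over a unique factorization domain, so it is free. Thus $A$ is the kernel of an epimorphism $I\oplus\Lambda\to\Lambda$. Since $x-1$ and $y-1$ have no common factor, this epimorphism has the form $(p,q)\mapsto\alpha p+\beta q$ with $\alpha,\beta\in\Lambda$. Surjectivity forces $\beta\notin I$. The class $e=((x-1)\beta,(x-1)\alpha)$ lies in $A$, and
$$\langle e,e\rangle=(x-1)(x^{-1}-1)(\beta\bar\beta+\beta\bar\alpha+\alpha\bar\beta).$$
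The last factor has augmentation $1$, so $\langle e,e\rangle\ne0$. This contradiction and Theorem~\ref{takens} give $\Crit M=5$.
\end{proof}

\subsection{$r$-connected universal cover}
For a complex with $r$-connected universal cover, Dranishnikov \cite{Dr2} bounds the LS-category by $(r\cat(u_X)+\dim X)/(r+1)$. This estimate can be strengthened in the same way. For simply connected manifolds, the second statement below is due to Takens \cite[Theorem 5.1]{Ta}.

\begin{thm}
Let $X$ and $M$ have $r$-connected universal covers, $r\ge1$. If $\dim X\ge\cat(u_X)+r+1$, then
$$\Cat X\le\frac{r\cat(u_X)+\dim X}{r+1}.$$
If $\dim M\ge3r+3$, then
$$\Crit M\le\frac{r\cat(u_M)+\dim M}{r+1}+1.$$
\end{thm}
\begin{proof}
We use the notation of Proposition~\ref{color}. In the first statement $m>d$, so Lemma~\ref{strong} applies if $m\ge2$. If $m=1$, then $X$ is $r$-connected of dimension at most $2r+1$, and hence has the homotopy type of a suspension.

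In the second statement, the coloring of Proposition~\ref{color} has $\dim K_i\le r$ and $\dim K_{ij}\le2r+1\le n-r-2$. Also $n\ge2r+4$. After discarding the unused colors, apply Lemma~\ref{key} with $k=r$.
\end{proof}

For $r=1$, Theorem~\ref{ex} shows that neither dimension hypothesis can be lowered by one. For $r\ge2$ we have not determined the exact ranges.

\end{document}
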